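\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{construction}{Construction}[section]

\title{Dirac's Theorem for long Berge cycles in 2-connected hypergraphs:\\ all uniformities and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka, Luo and McCourt found the minimum degree that forces a Berge cycle of length at least $\min\{2k,n\}$ in a $2$-connected $n$-vertex $r$-uniform hypergraph when $k\ge r+2$, and later determined it to within $1$ for smaller $k$. We solve the problem for all $k,r\ge3$. If $m$ denotes the number of edges, then the least minimum degree forcing a Berge cycle of length at least $\min\{2k,n,m\}$ is $\binom{k-1}{r-1}+1$ for $k\ge r+1$, is $k-1$ for $k+1\le r\le 3k-7$, and is $k$ otherwise. We also settle odd lengths. Finally, we strengthen their theorem in its original range: for $k\ge r+3$, minimum degree $\binom{k-2}{r-1}+3$ suffices outside three explicit families, and the constant $3$ cannot be lowered in general.
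\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and earlier work on graphs}

Our hypergraphs are finite and have no repeated edges. An {\em $r$-graph} is a hypergraph in which all edges have size $r$. The {\em degree} of a vertex is the number of edges it lies in, and $\delta(H)$ is the smallest degree in $H$. The {\em circumference} of a graph is the largest length of its cycles. The starting point of the subject is the following result.

\begin{thm}[Dirac~\cite{D}]\label{dirac}
A $2$-connected $n$-vertex graph with minimum degree at least $k$ has circumference at least $\min\{2k,n\}$.
\end{thm}

Voss~\cite{V} described the graphs of minimum degree $k-1$ for which this conclusion fails; see also~\cite{NY,Z}. Jackson~\cite{J} proved a bipartite version of Theorem~\ref{dirac}.

\subsection{Terminology and earlier work on uniform hypergraphs}

A {\em Berge cycle} of length $\ell$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where $v_{\ell+1}=v_1$. We write $c(H)$ for the largest length of a Berge cycle in $H$. The {\em incidence graph} $I_H$ is the bipartite graph on $V(H)\cup E(H)$ that joins each edge to its vertices. Berge cycles of length $\ell$ correspond to cycles of length $2\ell$ in $I_H$. We call $H$ {\em $s$-connected} if $I_H$ is $s$-connected. Throughout, $n=|V(H)|$ and $m=|E(H)|$.

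Sharp degree conditions for hamiltonian Berge cycles appear in~\cite{KLM0,S}. For $2$-connected hypergraphs, Kostochka, Luo and McCourt proved two analogs of Theorem~\ref{dirac}.

\begin{thm}[\cite{KLM1}]\label{old1}
Let $r\ge3$ and $r+2\le k\le n$. Every $2$-connected $r$-graph $H$ with $\delta(H)\ge\binom{k-1}{r-1}+1$ satisfies $c(H)\ge\min\{2k,n\}$.
\end{thm}

\begin{thm}[\cite{KLM2}]\label{old2}
Let $3\le k\le r+1\le n$. Every $2$-connected $r$-graph $H$ with $\delta(H)\ge k$ satisfies $c(H)\ge\min\{2k,n,m\}$.
\end{thm}

They also showed in~\cite{KLM1} that $c(H)\ge\min\{4,m\}$ for every $2$-connected $r$-graph with $3\le r<n$. Theorem~\ref{old1} is sharp, and so is Theorem~\ref{old2} for $k=3$ and $k=r+1$. For $4\le k\le r$, it was left open in~\cite{KLM2} whether the right bound is $k$ or $k-1$.

\subsection{Our results}

Let $L(r,t)$ be the largest $\ell$ such that every $2$-connected $r$-graph $H$ with $\delta(H)\ge t$ satisfies $c(H)\ge\min\{\ell,n,m\}$. We determine this function completely.

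\begin{thm}\label{whole}
For all $r\ge3$ and $t\ge2$,
\[
L(r,t)=\begin{cases}
4&\text{if } t=2,\\
2t+2&\text{if } t+2\le r\le 3t-4,\\
2t+1&\text{if } t\ge3,\text{ and } r=t+1\text{ or } r\ge 3t-3,\\
2k&\text{if } t\ge r,\text{ where $k$ is the least integer with } \binom{k}{r-1}\ge t.
\end{cases}
\]
In particular, for $k\ge3$ the least minimum degree that forces $c(H)\ge\min\{2k,n,m\}$ is $\binom{k-1}{r-1}+1$ if $k\ge r+1$, is $k-1$ if $k+1\le r\le 3k-7$, and is $k$ otherwise.
\end{thm}

So both candidate answers occur. The first and last lines of the formula come from~\cite{KLM1,KLM2}. The other two are new and rest on the next theorem.

\begin{thm}\label{large}
Let $3\le d<r$, and let $H$ be a $2$-connected $r$-graph with $\delta(H)\ge d$. If
\[c(H)<\min\{2d+2,\ r+d,\ n,\ m\},\]
then $c(H)=2d+1$ and $r\ge3d-3$. Moreover, there are a vertex $x$ and an edge $e$ such that $I_H-\{x,e\}$ has at least three components, each containing exactly $d$ edges of $H$.
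\end{thm}

The exceptional case occurs for every $r\ge 3d-3$, and the term $r+d$ is needed when $r=d+1$.

\begin{construction}\label{con1}
Let $d\ge3$ and $r\ge3d-3$. Take disjoint $r$-sets $W_1,W_2,W_3$, a further vertex $x$, and sets $S_i\subset W_i$ of size $d-1$. For each $i$, take as edges $W_i$ and the sets $(W_i-w)\cup\{x\}$ with $w\in S_i$. Add one edge $e$ with $S_1\cup S_2\cup S_3\subseteq e\subseteq W_1\cup W_2\cup W_3$. This $r$-graph is $2$-connected and has $\delta=d$, $n=3r+1$ and $m=3d+1$. A cycle of $I_H$ meets at most two components of $I_H-\{x,e\}$, so $c(H)\le2d+1$.
\end{construction}

\begin{construction}\label{con2}
Let $r=d+1\ge4$. Take disjoint sets $U$ and $W$ with $|U|=d$ and $|W|=r+1$. The edges are all $r$-subsets of $W$, and the sets $U\cup\{w\}$ for $d$ distinct vertices $w\in W$. This $r$-graph is $2$-connected and has $\delta=d$ and $n=m=2d+2$. Only $d$ edges meet $U$, so a Berge cycle through all $d$ vertices of $U$ has no other vertices. Hence $c(H)\le2d+1$.
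\end{construction}

Our second main result strengthens Theorem~\ref{old1} throughout its range. It is a hypergraph counterpart of the theorem of Voss.

\begin{thm}\label{stab}
Let $r\ge3$ and $k\ge r+2$, and let $H$ be a $2$-connected $r$-graph with
\begin{equation}\label{hyp}
\delta(H)\ge\max\left\{\binom{k-2}{r-1}+3,\ 2k-r\right\}.
\end{equation}
If $c(H)<\min\{2k,n\}$, then $c(H)\ge2k-2$ and one of the following holds.
\begin{enumerate}
\item[(F1)] For some set $X$ of $k-1$ vertices, either at most one edge $f$ has $|f\setminus X|\ge2$, or $f\setminus X$ is the same pair for all such edges $f$.
\item[(F2)] For some vertices $x,y$, each component of $I_H-\{x,y\}$ contains $k-2$ vertices of $H$, except possibly one that contains $k-1$.
\item[(F3)] For some vertex $x$, edge $e$ and set $Y\subseteq e-x$, each component of $I_H-(\{x,e\}\cup Y)$ either contains $k-1$ vertices of $H$ and has neighborhood $\{x,e\}$, or contains $k-2$ vertices of $H$ and has neighborhood $\{x,y\}$ with $y\in Y$.
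\end{enumerate}
Conversely, each of (F1)--(F3) implies $c(H)\le2k-1$.
\end{thm}

The maximum in~\eqref{hyp} equals $\binom{k-2}{r-1}+3$ for $k\ge r+3$, and $r+4$ for $k=r+2$. In Section~\ref{short} we check that Theorem~\ref{stab} implies Theorem~\ref{old1}, and that only (F1) can occur if $H$ is $3$-connected. The constant $3$ cannot be replaced by $2$.

\begin{construction}\label{con3}
Let $r+3\le k\le 3r/2-2$. Take disjoint sets $A$ and $B$ with $|A|=k-2$ and $|B|=k+2$. The edges are all $r$-sets with at most one vertex in $B$, and three $r$-subsets of $B$ whose complements in $B$ are pairwise disjoint. This $r$-graph is $3$-connected, and it has $\delta=\binom{k-2}{r-1}+2$ and $c(H)\le2|A|+3<2k=n$. It fails (F1): if $X\supseteq A$, consider the three edges inside $B$; otherwise consider the edges through a vertex of $A\setminus X$.
\end{construction}

\medskip\noindent
{\bf Remark 1.} We do not know whether $3$ can be replaced by $1$ when $k$ is large compared with $r$. It cannot be replaced by $0$, as three complete $r$-graphs of order $k-1$ sharing two vertices show. We also do not know the best constant for $k=r+2$.

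\medskip\noindent
{\bf Remark 2.} Wang, Gerbner and Zhao~\cite{WGZ} recently proved a stability theorem of another kind. It concerns hamiltonian Berge cycles and assumes many edges in addition to a degree bound.

\subsection{Outline of the paper}

Section~\ref{short} contains the short deductions. The proofs of Theorems~\ref{large} and~\ref{stab} are self-contained and take place in $I_H$. We use Fan's notion~\cite{F} of a cycle that is locally longest with respect to a component of its complement, together with his idea of adding up the lengths of paths through that component. The main step, set up in Section~\ref{setup}, reroutes the cycle through the component and passes to a smaller component. In Section~\ref{class} this gives an inductive classification of the components with at least three elements. Section~\ref{exists} shows that such a component exists, and Sections~\ref{finL} and~\ref{finS} finish the two proofs.

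\section{Short proofs}\label{short}

\subsection{Proof of Theorem~\ref{whole}}

The lower bound for $t=2$ is the bound $\min\{4,m\}$ quoted above. For $3\le t<r$ it follows from Theorem~\ref{large}. For $t\ge r$ it follows from Theorem~\ref{old2} if $k\in\{r,r+1\}$, and from Theorem~\ref{old1} otherwise.

Constructions~\ref{con1} and~\ref{con2} give the upper bound $2t+1$. The other upper bounds are given by the following examples from~\cite{KLM1}. Each has two vertices $x,y$ and three further disjoint sets $A_1,A_2,A_3$.
\begin{itemize}
\item For $t=2$, let $|A_i|=r-1$ and take the edges $A_i\cup\{x\}$ and $A_i\cup\{y\}$.
\item For $3\le t\le r-2$, let $|A_i|=r-1$ and take, for each $i$, $t+1$ edges of the form $(A_i-a)\cup\{x,y\}$.
\item For $t\ge r$, let $|A_i|=k-1$ and take all $r$-subsets of each $A_i\cup\{x,y\}$.
\end{itemize}
These $r$-graphs are $2$-connected and have minimum degree at least $t$. A cycle meets at most two components of $I_H-\{x,y\}$. Hence $c(H)$ is at most $4$, $2t+2$ and $2k$, respectively, and in each case $n$ and $m$ exceed this bound. \qed

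\subsection{Consequences of (F1)--(F3)}

Under (F1), a Berge cycle of length at least $3$ has at most one pair of consecutive vertices outside $X$, so its length is at most $2|X|+1=2k-1$. Under (F2), its length is at most $(k-2)+(k-1)+2$. Under (F3), a path from $x$ to $e$ in $I_H$ contains at most $k-1$ vertices of $H$ besides $x$, and a cycle missing $x$ or $e$ contains at most $2k-2$ vertices of $H$. This proves the last sentence of Theorem~\ref{stab}.

Now let $H$ satisfy~\eqref{hyp} and $c(H)<\min\{2k,n\}$. Theorem~\ref{stab} gives $n\ge2k-1$. In (F2) and (F3), each component has two neighbors and they separate $I_H$, so $H$ is not $3$-connected.

In all three cases there is a vertex whose edges all lie in one set of $k$ vertices. In (F1), take a vertex outside $X$ and outside the exceptional edges. In (F2), take a vertex in a component with $k-2$ vertices. In (F3), take a vertex outside $e\cup\{x\}$. Thus $\delta(H)\le\binom{k-1}{r-1}$. Since the right side of~\eqref{hyp} is at most $\binom{k-1}{r-1}+1$, Theorem~\ref{old1} follows.

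\section{Setup and simple properties of good pairs}\label{setup}

\subsection{Notation and setup}

Let $G=I_H$, $V=V(H)$, $E=E(H)$ and $c=c(H)$. We call the elements of $V\cup E$ {\em nodes}, and reserve the words {\em vertex} and {\em edge} for the nodes in $V$ and in $E$. Paths and cycles are taken in $G$, and $|P|$ is the length of $P$ in $G$. Thus a longest cycle has length $2c$.

We treat two settings at once. Each has a degree bound $t$ and a distinguished class of nodes $Z$.
\begin{enumerate}
\item[(L)] $H$ is as in Theorem~\ref{large}, with $c<\min\{2d+2,r+d,n,m\}$. Put $t=d$ and $Z=E$.
\item[(S)] $H$ is as in Theorem~\ref{stab}, with $c<\min\{2k,n\}$. Put $d=k-1$, $t=\max\{\binom{d-1}{r-1}+3,\,2d+2-r\}$ and $Z=V$.
\end{enumerate}
In (S) we have $d\ge r+1\ge4$ and $t\ge\max\{d+2,7\}$, so $m\ge tn/r>n$. Hence in both settings
\begin{equation}\label{basic}
\delta(H)\ge t\ge3,\qquad c\le\min\{2d+1,\ r+t-1\},\qquad c<n,\qquad c<m.
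\end{equation}

A {\em pair} $(C,K)$ consists of a cycle $C$ and a component $K$ of $G-C$. The {\em attachments} of $K$ are its neighbors on $C$. There are at least two. If $K$ has one node there are at least three, and if $K$ has two nodes there are at least $r+t-2\ge4$. The attachments cut $C$ into paths, called {\em gaps}.

A {\em $K$-ear} is a path between two distinct attachments whose interior is nonempty and lies in $K$. Let $\lambda_K(a,b)$ be the largest length of a $K$-ear from $a$ to $b$. For distinct attachments $a,b,w$,
\begin{equation}\label{tri}
\lambda_K(a,w)+\lambda_K(w,b)\ge\lambda_K(a,b)+2.
\end{equation}
To see this, join $w$ through $K$ to the interior of a longest ear from $a$ to $b$.

The pair is {\em good} if $|C|\le2c$ and every subpath of $C$ between distinct attachments $a,b$ has length at least $\lambda_K(a,b)$. By~\eqref{tri}, it is enough to check this for gaps. In a good pair, no two attachments are consecutive nodes of $C$. If $C$ is a longest cycle, then $(C,K)$ is good, and we call $K$ an {\em outer component}.

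A {\em weighting} of $K$ assigns positive integers $\phi(a)$ to the attachments so that $\lambda_K(a,b)\ge\phi(a)+\phi(b)$ whenever $a\ne b$. Its total is denoted by $\Phi$. The {\em slack} of a gap $\Gamma$ with ends $a,b$ is $|\Gamma|-\phi(a)-\phi(b)$. In a good pair the slacks are nonnegative and add up to $|C|-2\Phi$.

\subsection{Passing to a smaller component}

In this subsection $(C,K)$ is a good pair, $\Gamma$ is a gap with ends $a,b$, and $Q$ is the other path from $a$ to $b$ in $C$. Let $R$ be a longest $K$-ear from $a$ to $b$, let $C'=Q\cup R$, and let $K'$ be a component of $K-R$. Then $(C',K')$ is a pair, and $K'$ has an attachment in the interior of $R$. Also $|R|\le|Q|$ and $|C'|\le|C|$.

\begin{claim}\label{descent}
The pair $(C',K')$ is good.
\end{claim}

\begin{proof}
Consider a gap of $(C',K')$ with ends $u,w$. If it lies in $Q$, its length is at least $\lambda_K(u,w)\ge\lambda_{K'}(u,w)$. If it lies in $R$, its length is at least $\lambda_{K'}(u,w)$ by the maximality of $R$. If it contains $Q$, then $u,w\in R$ and its length is at least $|Q|\ge|R|\ge\lambda_{K'}(u,w)$.

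Otherwise, by symmetry, it runs from an inner node $u$ of $R$ through $a$ to an inner node $w$ of $Q$. The path $R[a,u]$ followed by a $K'$-ear from $u$ to $w$ is a $K$-ear. Hence
\begin{equation}\label{corner}
|Q[a,w]|\ge|R[a,u]|+\lambda_{K'}(u,w),
\end{equation}
and the gap is long enough.
\end{proof}

\begin{claim}\label{gain}
Let $\phi$ be a weighting of $K'$ with total $\Phi$. Then $|C|\ge2\Phi+2$. If $|C|<2\Phi+4$, then $|R|=\Phi+1$ and one of the following holds:

(a) $K'$ has exactly three attachments, and one of them has weight $1$;

(b) $K'$ has exactly two attachments, namely an end of $R$ and the neighbor on $R$ of the other end.
\end{claim}

\begin{proof}
Give weight $0$ to all other nodes. By Claim~\ref{descent}, a subpath of $C'$ with total weight $s$ between attachments $u,w$ has length at least $2s-\phi(u)-\phi(w)$.

Suppose first that $K'$ has an attachment in the interior of $Q$. Let $w_1,w_2$ be such attachments nearest to $a$ and to $b$, respectively. Define $u_1,u_2$ in the same way for the interior of $R$. Apply~\eqref{corner} to $Q[a,w_1]$ and its mirror image to $Q[b,w_2]$. Apply the preceding bound to $R[u_1,u_2]$ and $Q[w_1,w_2]$. This gives
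\[
|C|\ge|R|+|Q|\ge2\bigl(\Phi-\phi(a)-\phi(b)\bigr)+2|R[a,u_1]|+2|R[u_2,b]|.
\]
Since $|R[a,u_1]|\ge\phi(a)+1$ and $|R[u_2,b]|\ge\phi(b)+1$, we get $|C|\ge2\Phi+4$.

Otherwise all attachments $u_1,\dots,u_s$ of $K'$ lie on $R$, say in this order from $a$ to $b$. Then $|R|\ge\Phi+\mu$, where
\[\mu=|R[a,u_1]|+|R[u_s,b]|+\sum_{1<i<s}\phi(u_i).\]
Some $u_i$ is an inner node of $R$, so $\mu\ge1$. The claim follows from $|C|\ge2|R|$, since $\mu=1$ forces (a) or (b).
\end{proof}

\subsection{Gaps of a longest cycle}

Now let $C$ be a longest cycle and $K$ a component of $G-C$. A gap $\Gamma$ with ends $a,b$ is {\em tight} if $|\Gamma|=\lambda_K(a,b)$. Replacing a tight gap by a longest $K$-ear gives a longest cycle $C^\Gamma$. Let $K^\Gamma$ be the component of $G-C^\Gamma$ containing the interior of $\Gamma$. All attachments of $K$ lie on $C^\Gamma$, so $K^\Gamma$ is disjoint from $K$ and has no neighbor in $K$. The nodes $a,b$ are attachments of $K^\Gamma$, and $\lambda_{K^\Gamma}(a,b)=|\Gamma|$.

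A {\em crossing} is a path, internally disjoint from $C$, that joins inner nodes of two different gaps. It necessarily avoids $K$. The next claim is the usual exchange argument.

\begin{claim}\label{cross}
Fix a weighting of $K$. If a crossing $P$ joins $u\in\Gamma$ to $u'\in\Gamma'$, then the slacks of $\Gamma$ and $\Gamma'$ add up to at least $2|P|$. If equality holds, then $u'$ is determined by $u$, $\Gamma'$ and $|P|$.
\end{claim}

\begin{proof}
Orient $C$ so that $\Gamma$ runs from $a$ to $b$ and $\Gamma'$ from $a'$ to $b'$. Follow a longest $K$-ear from $a$ to $a'$, go backward along $C$ to $u$, follow $P$, and go forward along $C$ to $a$. This cycle is not longer than $C$, so
\[|\Gamma[a,u]|+|\Gamma'[a',u']|\ge\phi(a)+\phi(a')+|P|.\]
The same inequality holds with $b,b'$ in place of $a,a'$. Add the two. If the sum is an equality, then so is the displayed inequality, which fixes $u'$.
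\end{proof}

\begin{claim}\label{noslack}
If $K$ has a weighting with $\Phi=c$ and $S$ is its set of attachments, then every component of $G-S$ is an outer component.
\end{claim}

\begin{proof}
All slacks are $0$, so all gaps are tight and there are no crossings. Hence a component of $G-S$ either misses $C$ and is a component of $G-C$, or meets $C$ in the interior of a single gap $\Gamma$ and equals $K^\Gamma$.
\end{proof}

\section{Components with at least three nodes have few types}\label{class}

The {\em type} of $K$ is $(z,\alpha,\beta)$, where $z=|K\cap Z|$, $\alpha$ is the number of attachments in $Z$, and $\beta$ is the number of other attachments. Suppose $K$ has at least three nodes. Put $\phi(a)=z+1$ for attachments in $Z$ and $\phi(a)=z$ for the others, so that $\Phi=(\alpha+\beta)z+\alpha$.

We call $K$ {\em standard} if $\lambda_K(a,b)=\phi(a)+\phi(b)$ for all distinct attachments $a,b$, and its type appears in the following table.
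\[
\begin{array}{c|c|l}
(z,\alpha,\beta)&\Phi&\text{setting}\\ \hline
(d,1,1)&2d+1&\text{both}\\
(d-1,2,0)&2d&\text{both}\\
(1,d,0)&2d&\text{both}\\
(1,d,1)&2d+1&\text{both}\\
(1,d-1,3)&2d+1&\text{both}\\
(1,d-1,2)&2d&\text{(L) only}\\
(2,3,0)&2d+1&\text{(L) with $d=4$ only}
\end{array}
\]
A standard component with $z=1$ will be called a {\em star}.

We call $K$ {\em compound} if it has exactly two attachments $a\notin Z$ and $b\in Z$, $\lambda_K(a,b)=2d+1$, and $a$ has a neighbor $y\in K$ with the following property: some component of $K-y$ is a standard outer component of type $(d-1,2,0)$ with attachments $y$ and $b$. A compound component has a weighting with $\Phi=2d+1$.

\begin{lemma}\label{types}
If $(C,K)$ is a good pair and $K$ has at least three nodes, then $K$ is standard or compound.
\end{lemma}

\begin{proof}
We use induction on the number of nodes of $K$. A {\em main ear} is a longest $K$-ear between the ends of a gap.

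\medskip
{\bf Case 1:} For some main ear $R$, say from $a$ to $b$, a component $K'$ of $K-R$ has at least two nodes. By Claim~\ref{descent}, $(C',K')$ is good. If $K'$ has exactly two nodes, give weight $1$ to each of its at least $r+t-2\ge4$ attachments. Claim~\ref{gain} yields $|C|\ge2(r+t)$, contrary to~\eqref{basic}.

So by induction $K'$ is standard or compound, and has a weighting with $\Phi\ge2d$. As $|C|\le4d+2$, Claim~\ref{gain} gives $\Phi=2d$, $|R|=2d+1$, and one of (a), (b). Type $(1,d,0)$ has at least three attachments, all of weight $2$, and type $(1,d-1,2)$ has at least four. Thus $K'$ has type $(d-1,2,0)$ and (b) holds. Say its attachments are $b$ and the neighbor $y$ of $a$ on $R$.

Then $b\in Z$ and $a\notin Z$. The cycle $C'$ is longest, because $|C'|\ge2|R|=4d+2$. By~\eqref{tri}, a third attachment of $K$ would give $|C|\ge2|R|+2>4d+2$. Hence $K$ is compound.

\medskip
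{\bf Case 2:} For every main ear $R$, all components of $K-R$ are single nodes. Let $K$ have type $(z,\alpha,\beta)$. We first show that
\begin{equation}\label{full}
\text{\em every main ear contains all nodes of $K\cap Z$.}
\end{equation}

Suppose a main ear $R$ misses $w\in K\cap Z$. If $z=1$, then $K$ consists of $w$ and at least two leaves. Then $R$ uses only one leaf, contrary to the case. So $z\ge2$.

If the interior of a main ear were a single node of $Z$, then all other nodes of $K$ would be adjacent to it, giving $z=1$. Therefore every main ear, and hence every gap, has an inner node outside $Z$. Counting the nodes of $C$ outside $Z$ gives $2\beta\le2d+1$, so $\beta\le d$. Put $\eta=d+2-\beta$.

We claim that $R$ has at least $\eta$ inner nodes outside $Z$. Each neighbor of $w$ is such a node or one of the $\beta$ attachments outside $Z$. So the claim holds if $w$ has at least $d+2$ neighbors, as is always true in (S). In (L) it can fail only if the edge $w$ consists of all $d+1$ of these vertices. In that case, if $R$ has an inner edge $g$, replace $g$ by $w$ in $R$; otherwise let $g$ be any edge of $K$ other than $w$. Either way $g$ is missed by a main ear with the same vertices as $R$. Hence $g\subseteq w$, which is impossible for distinct edges of an $r$-graph.

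The claim applies to every main ear that misses a node of $K\cap Z$. Such an ear has length at least $2\eta$, and at least $2\eta+2$ if $\alpha=0$. Counting $w$ and the inner nodes of $R$ in $Z$ gives $z\ge\eta$, and $z\ge\eta+2$ if $\alpha=0$. So the same length bounds hold for the main ears that contain $K\cap Z$. If $\alpha=0$, then $2\le\beta\le d$ and
\[|C|/2\ge\beta(d+3-\beta)\ge2d+2.\]
If $\alpha\ge1$, then
\[|C|/2\ge\max\{2,\beta+1\}\,(d+2-\beta)\ge2d+2.\]
Both contradict~\eqref{basic}. This proves~\eqref{full}.

By~\eqref{full}, every gap has at least $z$ inner nodes in $Z$, and so
\begin{equation}\label{count}
\Phi=(\alpha+\beta)z+\alpha\le|C|/2\le2d+1.
\end{equation}
We also record that in (S) every vertex of $K$ has degree at most
\begin{equation}\label{deg}
\binom{z+\alpha-1}{r-1}+\beta.
\end{equation}

\medskip
{\bf Case 2.1:} $z+\alpha\ge d+1$. If $\alpha\le1$, then~\eqref{count} forces type $(d,1,1)$. If $\alpha\ge2$, write
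\[\Phi=2(z+\alpha-1)+(\alpha-2)(z-1)+\beta z.\]
Then $z+\alpha=d+1$ and $(\alpha-2)(z-1)+\beta z\le1$. The solutions are $(d-1,2,0)$, $(1,d,0)$, $(1,d,1)$, and $(2,3,0)$ with $d=4$. In (S) the last one has $r=3$, and~\eqref{deg} equals $6<t$, so it does not occur.

\medskip
{\bf Case 2.2:} $z+\alpha\le d$ in setting (L). A vertex of $K$ has degree at most $z+\alpha$. So $z+\alpha=d$, and every vertex of $K$ lies in all edges of $K$ and in all $\alpha$ attachment edges. Thus each edge of $K$ consists of $K\cap V$ and a set of attachments, and these sets are distinct and of equal size. If $\alpha\ge1$, this size is at least $2$, since an attachment edge contains $K\cap V$ and two vertices of $C$.

Suppose $z\ge2$. Then there are two distinct such sets of size at least $2$, or else $\alpha=0$ and there are $d\ge3$ such sets. Either way $\beta\ge3$, and $\Phi\ge3z+3\alpha=3d>2d+1$. Hence $z=1$, $\alpha=d-1$ and $\beta\ge2$. By~\eqref{count}, $\beta\le3$.

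\medskip
{\bf Case 2.3:} $z+\alpha=d-j$ with $j\ge0$ in setting (S). As $K$ contains an edge, $d-j\ge r$. By~\eqref{deg},
\[\beta\ge t-\binom{d-j-1}{r-1}\ge3+\sum_{i=d-j-1}^{d-2}\binom{i}{r-2}\ge3+2j,\]
because each term is at least $i\ge2$. For $j\ge1$ we even have $\beta\ge4+2j$. Indeed, the last term is at least $3$ if $d\ge5$, while $t=\binom{3}{2}+4$ if $d=4$.

If $z\ge2$, then $\Phi\ge2(\alpha+\beta)+2(z-2)=2(d-j)+2\beta-4\ge2d+2$. So $z=1$ and $\Phi=2(d-j-1)+\beta$. Now~\eqref{count} forces $j=0$ and $\beta=3$.

\medskip
The type of $K$ is therefore in the table, and it remains to compute $\lambda_K$. If $z\ge2$, there are at most three attachments. Any two are the ends of a gap, so~\eqref{full} gives $\lambda_K(a,b)=\phi(a)+\phi(b)$.

If $z=1$, this formula can fail only if $a,b\in Z$ have the same leaf of $K$ as their only neighbor in $K$. In (L), another leaf would then have degree at most $1+(\alpha-2)<d$. In (S), the center of $K$ would have degree at most $\binom{d-2}{r-1}+1+3<t$. Thus $K$ is standard.
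\end{proof}

\begin{cor}\label{sigma}
Let $C$ be a longest cycle, let $K$ be a standard component of $G-C$, and put $\sigma=c-\Phi\in\{0,1\}$. Exactly $\sigma$ gaps are not tight. No crossing has length more than $1$, and an inner node of a tight gap has at most $\sigma$ neighbors in the interiors of other gaps.
\end{cor}

\begin{proof}
The slacks are even because $G$ is bipartite, and they add up to $2\sigma$. Now apply Claim~\ref{cross}.
\end{proof}

\section{Some outer component has at least three nodes}\label{exists}

\begin{lemma}\label{big}
There is an outer component with at least three nodes.
\end{lemma}

\begin{proof}
Suppose not. Let $C=v_1,e_1,\dots,v_c,e_c,v_1$ be any longest cycle. We first show:
\begin{equation}\label{iso}
\parbox{13.5cm}{\em If a vertex $v$ and an edge $f$ are isolated in $G-C$, then $v$ lies in exactly $t<c$ edges, these are consecutive on $C$, and $f$ consists of the vertices of $C$ that are not between two of them.}
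\end{equation}
Let $I=\{i:v\in e_i\}$ and $J=\{i:v_i\in f\}$. If $I\cap J$ had two elements $i<j$, then
\[v_i,f,v_j,e_{j-1},\dots,v_{i+1},e_i,v,e_j,v_{j+1},\dots,v_i\]
would be longer than $C$. So $|I\cap J|\le1$, and symmetrically $|(I+1)\cap J|\le1$. Since $c\le r+t-1$, we get $|I|=t$, $c=r+t-1$ and $I\cup J=(I+1)\cup J=\mathbb Z_c$. Hence the $t-1$ indices outside $J$ lie in $I\cap(I+1)$. This forces $I$ to be an interval and proves~\eqref{iso}.

Next suppose that $K=\{v,f\}$ is a component of $G-C$, where $v\in V$ and $f\in E$. It has $r-1\ge2$ attachments in $V$ and at least $t-1\ge2$ in $E$. A gap has length at least $2$, and at least $3$ if its ends lie in different classes. Since $2c\le2(r+t-2)+2$, exactly two gaps have ends in different classes. These have length $3$ and all other gaps have length $2$. Choose a gap $e,y,e'$ with $e,e'\in E$.

We claim that every edge containing $y$ is on $C$. Suppose an edge $h\ni y$ is not. Then $h\ne f$, and $h$ contains another vertex $w$ of $C$, as its component has at most two nodes. By the description of the gaps, we can orient $C$ so that $w$ comes one step after an attachment $a\in E$, or two steps after an attachment $a\in V$. We may assume that $y$ comes right after $e$, so $a\ne e$. Follow the $K$-ear from $e$ to $a$, go backward along $C$ to $y$, pass through $h$ to $w$, and go forward along $C$ to $e$. This cycle has length $2c+2$, which proves the claim.

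Replace $y$ by $v$ in $C$. Both $y$ and $f$ are isolated in the complement of the new longest cycle. The edge $f$ contains $v$ but neither of the two vertices next to $v$ on this cycle. This contradicts~\eqref{iso}, by which the vertices of $f$ are consecutive.

Thus all outer components are single nodes. As $c<n$ and $c<m$, there are a vertex $v$ and an edge $f$ outside $C$. Choose an edge $g$ of $C$ that does not contain $v$. By~\eqref{iso}, both neighbors of $g$ on $C$ lie in $f$, so we can replace $g$ by $f$. Applying~\eqref{iso} to $v$, $g$ and the new cycle shows that $g$ and $f$ have the same vertices, a contradiction.
\end{proof}

\section{Finishing the proof of Theorem~\ref{large}}\label{finL}

In this section we are in setting (L), so $z$ counts edges.

\begin{claim}\label{heavy}
No outer component is standard of type $(d-1,2,0)$ or $(2,3,0)$. Consequently none is compound.
\end{claim}

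\begin{proof}
Suppose $K$ has one of these types. By Corollary~\ref{sigma} it has a tight gap $\Gamma$, whose ends are edges $e,e'$. The outer component $K^\Gamma$ contains at least two edges and has two attachments in $E$. By Lemma~\ref{types}, it also has one of these types.

Each of $K$ and $K^\Gamma$ has $\beta=0$ and contains two distinct edges, so it contains at least $r+1$ vertices. Each also has $z+\alpha=d+1$, so all these vertices lie in $e\cup e'$. As $K$ and $K^\Gamma$ are disjoint, $|e\cup e'|\ge2r+2$, which is absurd.
\end{proof}

\begin{claim}\label{nostar}
No outer component is a star.
\end{claim}

\begin{proof}
Suppose $C$ is a longest cycle and $K$ is a star of type $(1,\alpha,\beta)$ in $G-C$. Let $B$ be its set of $\alpha$ attachment edges, and let $\sigma=c-\Phi$. Each of the $r-\beta$ vertices of $K$ lies in at least $d-1$ edges of $B$.

A tight gap $\Gamma$ has length at most $4$ and exactly one inner edge $g$. By Lemma~\ref{types} and Claim~\ref{heavy}, $K^\Gamma$ is a star or has at most two nodes. So $g$ is its only edge. By Corollary~\ref{sigma}, $g$ has at most $\beta+\sigma$ vertices on $C^\Gamma$, so $K^\Gamma$ contains at least $r-\beta-\sigma$ vertices.

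Each of these vertices lies in at most $\sigma$ inner edges of other gaps. For a vertex on $\Gamma$ this is stated in Corollary~\ref{sigma}. A vertex outside $C$ lies in none, since there is no crossing of length $2$. Hence each lies in at least $d-1-\sigma$ edges of $B$. For the same reason, different tight gaps give disjoint sets of vertices. Counting incidences with $B$, we obtain
\begin{equation}\label{load}
\alpha r\ge(r-\beta)(d-1)+(\alpha+\beta-\sigma)(r-\beta-\sigma)(d-1-\sigma).
\end{equation}

Let $\sigma=0$. If $\alpha=d$, then $\beta\le1$ and~\eqref{load} gives $dr\ge(d^2-1)(r-1)$. If $\alpha=d-1$, then $\beta\in\{2,3\}$ and~\eqref{load} gives $r\ge5(r-3)$. Both are false for $r>d\ge3$.

Let $\sigma=1$. Then $c=2d+1$, so $r\ge d+2\ge5$ by~\eqref{basic}. For type $(1,d,0)$, \eqref{load} gives $r\ge(d-1)(d-2)(r-1)$. For type $(1,d-1,2)$, it gives $2(d-1)\ge d(d-2)(r-3)$. Again both are false.
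\end{proof}

By Lemmas~\ref{big} and~\ref{types} and the two claims, some outer component has type $(d,1,1)$. Let $x\in V$ and $e\in E$ be its attachments. Then $c=\Phi=2d+1$. Since there are no crossings, $G-\{x,e\}$ has at least three components. By Claim~\ref{noslack}, each of them is an outer component with two attachments. So each has type $(d,1,1)$ and contains exactly $d$ edges.

Let $D$ be one of these components, and put $U=(D\cap V)\cup\{x\}$. The $d$ sets $U\setminus f$, for $f\in D\cap E$, are distinct and have the same positive size. So at least $d-1$ of them contain a vertex of $D$. Such a vertex has degree at least $d$, so it lies in $e$ and in only one of these sets. Hence $e$ contains at least $d-1$ vertices of $D$. Summing over three components gives $r\ge3d-3$. \qed

\section{Finishing the proof of Theorem~\ref{stab}}\label{finS}

In this section we are in setting (S), so $z$ counts vertices and $d=k-1\ge4$. By Lemmas~\ref{big} and~\ref{types}, $c\ge2d=2k-2$. Recall that an outer component with two attachments has at least three nodes, so Lemma~\ref{types} applies to it.

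\medskip
{\bf Case 1:} Some outer component has just two attachments, a vertex $x$ and an edge $e$. Then $c=\Phi=2d+1$. By Claim~\ref{noslack}, every component $D$ of $G-\{x,e\}$ is outer, so it has type $(d,1,1)$ or is compound.

Let $D$ be compound. Take $y\in e$ and a component $K'$ of $D-y$ as in the definition. Let $D'$ be any other component of $D-y$. If $D'$ were adjacent to $e$, then a path from $e$ through $D'$ to $y$, followed by a longest $K'$-ear, would have length at least $2d+2>\lambda_D(e,x)$. So $D'$ has neighborhood $\{x,y\}$.

Take a longest cycle that leaves $D$ as a component, and replace one gap by the path from $e$ through $y$ and a longest $K'$-ear to $x$. The new cycle is longest and leaves $D'$ as a component. Hence $D'$ has type $(d-1,2,0)$. Thus (F3) holds, where $Y$ consists of the vertices $y$ chosen in the compound components.

\medskip
{\bf Case 2:} Case 1 does not hold, and some longest cycle $C$ leaves a standard component of type $(d-1,2,0)$. Let $x,y$ be its attachments. One gap $\Gamma$ is tight, and the other gap $\Gamma'$ has length $2d$ or $2d+2$. The outer component $K^\Gamma$ has at least $d-1$ vertices and two attachments in $V$. So it has type $(d-1,2,0)$ and neighborhood $\{x,y\}$.

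Let $D$ be the component of $G-\{x,y\}$ that contains the interior of $\Gamma'$. Every other component of $G-\{x,y\}$ is outer and contains $d-1$ vertices. If all vertices of $D$ lie on $\Gamma'$, then (F2) holds.

Otherwise some component $K_1\subset D$ of $G-C$ contains a vertex. All its attachments lie on $\Gamma'$, and at least one is an inner node of $\Gamma'$. The path $\Gamma'$ has at most $d+1\le t-1$ edges of $H$. So if $K_1$ had at most two nodes, it would have exactly two, and every edge on $\Gamma'$ would be an attachment. Its attachments in $V$ would then be next to other attachments, which is impossible. If $K_1$ were a star, its first and last attachments along $\Gamma'$ would be at distance at least $2\Phi-4\ge4d-4>2d+2$.

Hence $K_1$ has type $(d-1,2,0)$, and its attachments are at distance at least $2d$ along $\Gamma'$. By symmetry we may assume that $\Gamma'=x,e,x',\dots,y$ and that these attachments are $x'$ and $y$. The gap $\Gamma'[x',y]$ of $K_1$ is tight. As for $\Gamma$, its interior lies in an outer component with $d-1$ vertices and neighborhood $\{x',y\}$.

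Apart from this component and $K^\Gamma$, every component $F$ of $G-\{x,x',y,e\}$ is a component of $G-C$. If $F$ were adjacent to $e$, its attachments would be $e$ and $y$, and Case 1 would hold. It follows that $e=\{x,x',y\}$.

Stars and two-node components have at least four attachments. So if $F$ had three attachments, it would be a single edge with the same vertices as $e$. Hence $F$ has two attachments and type $(d-1,2,0)$. Its attachments are not $x$ and $x'$, which are at distance $2$ on $C$. Thus (F3) holds, with $y$ in the role of $x$ and with $Y=\{x,x'\}$.

\medskip
{\bf Case 3:} Neither Case 1 nor Case 2 holds. Now every outer component has at most one vertex, and by Lemma~\ref{big} at least one is a star.

\medskip
{\bf Case 3.1:} Some outer star has $\Phi=c$. Let $X$ and $B$ be its sets of attachments in $V$ and in $E$. By Claim~\ref{noslack}, each component of $G-(X\cup B)$ has at most one vertex. So every edge not in $B$ has at most one vertex outside $X$.

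If $|X|=d$, then $|B|\le1$ and (F1) holds. Otherwise $|X|=d-1$, $|B|=3$ and $n>c=2d+1$. Since $t\ge\binom{d-1}{r-1}+3$, every vertex outside $X$ lies in all three edges of $B$. This is impossible, as there are more than $r$ such vertices.

\medskip
{\bf Case 3.2:} Every outer star has $\Phi<c$. Then $c=2d+1$ and all outer stars have type $(1,d,0)$. Fix a longest cycle $C$ and a star $K$ of $G-C$ with center $v$. List its set $X$ of attachments as $a_1,\dots,a_d$ along $C$, so that the gap from $a_1$ to $a_2$ is the one that is not tight. Let $w_1,w_2$ be the inner vertices of this gap, in order. Every other gap has one inner vertex.

Let $u$ be a vertex outside $X\cup\{w_1,w_2,v\}$. If $u$ is the inner vertex of a tight gap $\Gamma$, put $C_u=C^\Gamma$. Otherwise put $C_u=C$. Let $K_u$ be the component of $G-C_u$ containing $u$.

The component $K_u$ has at least two edges. This is clear in the first case. In the second case, the edges of $C$ containing $u$ lie in a single gap by Corollary~\ref{sigma}, so there are at most $3\le t-2$ of them. Hence $K_u$ is a star of type $(1,d,0)$. In particular, no edge of $C_u$ contains $u$. Also, the set $X_u$ of vertices that share an edge with $u$ consists of $d$ vertices of $C_u$, pairwise at distance at least $4$ on $C_u$.

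We show that $X_u=X$. First, $v\notin X_u$ because $u\notin X$. Suppose $X_u$ contains the inner vertex $u'$ of a tight gap. Then $u\in X_{u'}$, so $u$ is the inner vertex of another tight gap. An edge containing $u$ and $u'$ is on neither $C_u$ nor $C_{u'}$, and hence not on $C$. It gives a crossing of length $2$, contrary to Corollary~\ref{sigma}. Therefore $X_u\subseteq X\cup\{w_1,w_2\}$.

Suppose $w_1\in X_u$. Then $a_1,w_2\notin X_u$, so $X_u=(X-a_1)\cup\{w_1\}$. If $u$ is on $C$, let $a_i,a_{i+1}$ be the ends of its gap. These lie in $X_u$, so $2\le i\le d-1$. If $u$ is not on $C$, let $i=2$. Follow a longest $K$-ear from $a_1$ to $a_i$, go backward along $C$ to $w_1$, follow a longest $K_u$-ear to $a_{i+1}$, and go forward along $C$ to $a_1$. This cycle omits subpaths of $C$ of lengths $2$ and $4$ and adds two ears of length $4$. So it is longer than $C$, a contradiction. By symmetry $w_2\notin X_u$, and so $X_u=X$.

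Thus every vertex outside $X\cup\{w_1,w_2\}$ shares edges only with vertices of $X$. Consequently $f\setminus X=\{w_1,w_2\}$ for every edge $f$ with $|f\setminus X|\ge2$, and (F1) holds. This completes the proof of Theorem~\ref{stab}. \qed

\begin{thebibliography}{99}
\small

\bibitem{D} G. A. Dirac, Some theorems on abstract graphs, {\em Proc. London Math. Soc. (3)} {\bf 2} (1952), 69--81.

\bibitem{F} G. Fan, Long cycles and the codiameter of a graph, I, {\em J. Combin. Theory Ser. B} {\bf 49} (1990), 151--180.

\bibitem{J} B. Jackson, Long cycles in bipartite graphs, {\em J. Combin. Theory Ser. B} {\bf 38} (1985), 118--131.

\bibitem{KLM0} A. Kostochka, R. Luo, G. McCourt, Dirac-type theorems for long Berge cycles in hypergraphs, {\em J. Combin. Theory Ser. B} (2024); {\tt arXiv:2109.12637}.

\bibitem{KLM1} A. Kostochka, R. Luo, G. McCourt, A hypergraph analog of Dirac's Theorem for long cycles in 2-connected graphs, {\em Combinatorica} {\bf 44} (2024); {\tt arXiv:2212.14516}.

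\bibitem{KLM2} A. Kostochka, R. Luo, G. McCourt, A hypergraph analog of Dirac's Theorem for long cycles in 2-connected graphs, II: Large uniformities, {\em Electron. J. Combin.} {\bf 32}(1) (2025), Paper No. 1.31.

\bibitem{NY} B. Ning, L. Yuan, Stability in Bondy's theorem on paths and cycles, {\tt arXiv:2207.13650}.

\bibitem{S} N. Salia, P\'osa-type results for Berge hypergraphs, {\em Electron. J. Combin.} {\bf 31}(2) (2024), Paper No. 2.42.

\bibitem{V} H.-J. Voss, {\em Cycles and Bridges in Graphs}, Kluwer, Dordrecht, 1991.

\bibitem{WGZ} Y. Wang, D. Gerbner, X. Zhao, A stability theorem for Berge Hamiltonian cycles under a minimum degree condition, {\tt arXiv:2608.04603}.

\bibitem{Z} X. Zhu, E. Gy\H{o}ri, Z. He, Z. Lv, N. Salia, C. Xiao, Stability version of Dirac's theorem and its applications for generalized Tur\'an problems, {\tt arXiv:2207.12465}.

\end{thebibliography}
\end{document}
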